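\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp dispersive estimates for the Dirac equation]{Sharp dispersive estimates for the one dimensional Dirac equation with a rough potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=D_m+V$ be a massive Dirac operator on the line whose Hermitian potential has a finite first moment. We prove that $e^{-itH}P_{ac}(H)\la H\ra^{-3/2}$ decays like $t^{-1/2}$ from $L^1$ to $L^\infty$, with no condition at the thresholds and no smoothness of $V$. Under the same hypothesis it decays like $t^{-3/2}$ between weighted spaces, once a rank one operator is removed for each resonant threshold. For the unweighted bound, only the part of $V$ that commutes with the mass matrix needs a moment. We also show that these results are optimal. The loss of $3/2$ derivatives is necessary for every such potential, and the bounds fail, even with regular thresholds, if the weight on $V$ is reduced by any factor that vanishes at infinity.
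\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions $\psi(x,t)\in\C^2$, $x\in\R$, of
\[
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),
\]
where $m>0$, the matrix $V(x)$ is Hermitian, and
\[
D_m=i\alpha\partial_x+m\beta,\qquad
\alpha=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For locally integrable $V$, the operator $H$ is self-adjoint on the space of locally absolutely continuous $\psi\in L^2$ with $(D_m+V)\psi\in L^2$, see \cite{Weid}.

We write $\la x\ra=(1+x^2)^{1/2}$ and $L^{p,\tau}=\{f:\la x\ra^\tau f\in L^p\}$. A threshold $\pm m$ is \emph{regular} if $H\psi=\pm m\psi$ has no nonzero bounded solution, and \emph{resonant} otherwise. With $P_{ac}(H)$ the projection onto the absolutely continuous subspace, put
\[
U_s(t)=e^{-itH}P_{ac}(H)\la H\ra^{-s}.
\]

Erdo\u gan and Green \cite[Theorem 1.1]{EG} proved the following for $s>\frac32$, regular thresholds, and $|V(x)|\les\la x\ra^{-\delta}$. If $\delta>3$ and $|V'(x)|\les\la x\ra^{-1-\epsilon}$, then $U_s(t)$ decays like $|t|^{-1/2}$ from $L^1$ to $L^\infty$ (and it stays bounded for $s>1$). If $\delta>5$ and $|V'(x)|\les\la x\ra^{-2-\epsilon}$, then it decays like $|t|^{-3/2}$ from $L^{1,1}$ to $L^{\infty,-1}$.

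We prove both decay bounds at the endpoint $s=\frac32$ for $V\in L^{1,1}$, hence for $\delta>2$, with no assumption on $V'$. The unweighted bound needs no threshold condition and requires only
\begin{equation}\label{hyp}
V\in L^1,\qquad V+\beta V\beta\in L^{1,1}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $V$ be Hermitian, $s>1$, and $\sigma=\min(s-1,\frac12)$.
\begin{enumerate}[i)]
\item If \eqref{hyp} holds, then, whether or not the thresholds are regular,
\[
\|U_s(t)\|_{L^1\to L^\infty}\les\la t\ra^{-\sigma}.
\]
\item If $V\in L^{1,1}$ and both thresholds are regular, then
\[
\|U_s(t)\|_{L^{1,\tau}\to L^{\infty,-\tau}}\les\la t\ra^{-\sigma-\tau},\qquad 0\le\tau\le1.
\]
\end{enumerate}
In particular, the rates $\la t\ra^{-\frac12}$ and $\la t\ra^{-\frac12-\tau}$ hold for $s=\frac32$.
\end{theorem}

Under \eqref{hyp}, the bounded solutions at a resonant threshold $\pm m$ form a one dimensional space, see Lemma~\ref{lem:thr}. Let $\psi_\pm$ span this space, normalized by $\lim_{x\to\infty}(|\psi_\pm(x)|^2+|\psi_\pm(-x)|^2)=2$. If $\pm m$ is regular, put $\psi_\pm=0$. The faster decay survives a resonance up to finite rank, with no further decay of $V$.

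\begin{theorem}\label{thm:res}
Let $V\in L^{1,1}$ be Hermitian.
\begin{enumerate}[i)]
\item For $|t|\ge1$ there is an operator $F_t$, of rank at most the number of resonant thresholds, such that $\|F_t\|_{L^1\to L^\infty}\les|t|^{-\frac12}$ and
\[
\|U_{3/2}(t)-F_t\|_{L^{1,\tau}\to L^{\infty,-\tau}}\les|t|^{-\frac12-\tau},\qquad 0\le\tau\le1.
\]
\item If $V\in L^{1,1+2\tau}$ with $0<\tau\le1$, then for $t\ge1$ the kernel of $U_{3/2}(t)$ is
\[
\la m\ra^{-\frac32}\sqrt{\frac m{2\pi t}}\,\sum_\pm e^{\mp i(mt+\frac\pi4)}\psi_\pm(x)\psi_\pm(y)^*
+O\big(t^{-\frac12-\tau}(\la x\ra+\la y\ra)^{2\tau}\big).
\]
\end{enumerate}
\end{theorem}

In the resonant case, \cite[Theorem 1.2]{EG} requires $\delta>5$ for the low energy part of Theorem~\ref{thm:main}~i), and $\delta>9$ for the low energy parts of both statements in Theorem~\ref{thm:res}.

Our third result shows that the rates in Theorem~\ref{thm:main}~i), and the weights in the hypotheses of Theorem~\ref{thm:main}, are optimal.

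\begin{theorem}\label{thm:sharp}\
\begin{enumerate}[i)]
\item For every Hermitian $V\in L^1$ and every $s\ge0$,
\[
\|U_s(t)\|_{L^1\to L^\infty}\gtrsim\max\big(|t|^{1-s},|t|^{-\frac12}\big),\qquad |t|\ge1.
\]
\item Let $\omega\ge0$ be bounded and measurable, with $\omega(x)\to0$ as $|x|\to\infty$. There are smooth Hermitian potentials $V_1$, $V_2$ with
\begin{align*}
\beta V_1&=V_1\beta,& V_1(x)&=o(|x|^{-2}),& \omega V_1&\in L^{1,1},\\
\beta V_2&=-V_2\beta,& V_2(x)&=o(|x|^{-1}),& \omega V_2&\in L^{1},
\end{align*}
for each of which $H$ has purely absolutely continuous spectrum and regular thresholds, and yet
\[
\limsup_{t\to\infty}\,t^{\frac12+\tau}\|U_s(t)\|_{L^{1,\tau}\to L^{\infty,-\tau}}=\infty
\qquad\text{for all } s\ge0,\ 0\le\tau\le1.
\]
\end{enumerate}
\end{theorem}

Thus, on the scale $|V(x)|\les\la x\ra^{-\delta}$, the exact range for both decay bounds is $\delta>2$. We also obtain Strichartz estimates without a threshold condition; compare \cite[Corollary 1.4]{EG}.

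\begin{corollary}\label{cor}
If $V$ is Hermitian and satisfies \eqref{hyp}, then for $0\le\tau\le1$
\[
\|U_{3\tau/2}(t)\|_{L^{2/(1+\tau)}\to L^{2/(1-\tau)}}\les\la t\ra^{-\tau/2},\qquad
\|U_{3\tau/4}(t)f\|_{L_t^{4/\tau}L_x^{2/(1-\tau)}}\les\|f\|_{L^2}.
\]
\end{corollary}

The closest earlier work is \cite{EG}, which uses resolvent expansions at the thresholds and a Born series at high energy. Before it, Kopylova \cite{Kop} proved weighted $L^2$ decay, and Pelinovsky and Stefanov \cite{PS} proved Strichartz estimates for exponentially decaying potentials. Kopylova and Teschl \cite{KT} treated the discrete Dirac equation, where there are no high energies, under a first moment condition. Dirac operators with a domain wall were studied by Kraisler, Sagiv and Weinstein \cite{KSW}, and recently by Erdo\u gan, Kraisler and Sagiv \cite{EKS}. The latter paper obtains the rates $t^{-1/2}$ and $t^{-3/2}$ for $s>\frac32$ and sufficiently regular walls. It squares the operator to a pair of Schr\"odinger operators, which is not possible for a general matrix potential.

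Our method descends from work on the Schr\"odinger equation on the line. The use of Jost solutions together with Wiener's lemma is due to Goldberg and Schlag \cite{GS}. Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} obtained the $t^{-1/2}$ bound for all $V\in L^{1,1}$, resonant or not, and also treated the Klein--Gordon equation. The weighted $t^{-3/2}$ bound was proved by Schlag \cite{Sch} for $V\in L^{1,4}$, by Goldberg \cite{Gol} for $L^{1,3}$, and by Mizutani \cite{Miz} and in \cite{EKMT} for $L^{1,2}$. Expansions like Theorem~\ref{thm:res}~ii) are in \cite{Gol,EHT}. According to \cite{EG}, further sharp results appear in Hill's thesis \cite{Hill}. We have not seen that thesis and claim nothing about the Schr\"odinger equation. The device of following the solution that has the same Cauchy data as the resonance goes back to Klaus \cite{Kla}.

By Stone's formula, the positive energy part of $U_s(t)$ is an oscillatory integral of products of generalized eigenfunctions $e_\pm(x,z)$ with energy $\sqrt{z^2+m^2}$. The main step is a decomposition
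\[
e_\pm(x,z)=c_\pm(z)u(x)+\kappa(z)g_\pm(x,z),\qquad \kappa(z)\approx z/\la z\ra,
\]
valid at all energies, where $u$ is the resonance (or zero). The function $\kappa g_\pm$ is bounded in a Wiener algebra in $z$, while $g_\pm$ and $\partial_z(\kappa g_\pm)$ are $O(\la x\ra)$ there. Applying $\partial_z$ to $g_\pm$ would cost a second moment of $V$. Applying $\kappa\partial_z$ does not, and this is all that the integration by parts requires.

Section~\ref{sec:free} contains the oscillatory integral bounds. In Section~\ref{sec:spec} we compute the spectral measure and describe the threshold obstructions. The decomposition above is proved in Section~\ref{sec:exp}, and the dispersive bounds follow in Section~\ref{sec:disp}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{The free evolution}\label{sec:free}

For real $z$ put
\[
\lambda=\sqrt{z^2+m^2},\qquad \kappa=\frac z{\lambda+m},\qquad\text{so that}\quad \lambda-m=(\lambda+m)\kappa^2 .
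\]
A \emph{symbol of order $-s$} is a smooth function $w$ on $[0,\infty)$ with $|w^{(j)}(z)|\le C_j\la z\ra^{-s-j}$ for all $j$. Fix such a symbol with $s>1$, let $\sigma=\min(s-1,\frac12)$, and write
\[
E_t[h]=\int_0^\infty e^{-it\lambda}w(z)h(z)\,dz .
\]
The first lemma is the classical bound for the free Klein--Gordon kernel, compare \cite{MSW}. We give the proof because we need the endpoint.

\begin{lemma}\label{lem:free}
We have $\sup_{\xi\in\R}|E_t[e^{iz\xi}]|\les(C_0+C_1)\la t\ra^{-\sigma}$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Let $2^n\le t<2^{n+1}$. The region $z\ge2^n$ contributes $O(t^{1-s})$. Split the rest into $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$, $1\le j\le n$. On $I_j$ the supremum and the variation of $w$ are $O(2^{-js})$, and the phase $\phi=z\xi-t\lambda$ satisfies $|\phi''|\gtrsim t2^{-3j}$. By van der Corput's lemma \cite[Chapter VIII]{Stein}, $I_j$ contributes $O(t^{-\frac12}2^{j(\frac32-s)})$. Summing in $j$ proves the claim if $s\ne\frac32$.

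Let $s=\frac32$. We have $\phi'=t[(1-\lambda')-(1-\xi/t)]$, and $1-\lambda'\approx2^{-2j}$ on $I_j$. Hence $|\phi'|\gtrsim t2^{-2j}$ on $I_j$ for all but a bounded number of $j$. The exceptional intervals contribute $O(t^{-\frac12})$ by the bound above. Since $\phi'$ is monotone, the first derivative test bounds the others by $\sum_{j\le n}t^{-1}2^{j/2}\les t^{-\frac12}$.
\end{proof}

We apply this bound to superpositions of exponentials. Let $\Omega=[-1,\infty)$. For $L\ge1$, $0\le\gamma\le2$ and a function $h$ on $\Omega$, consider the norm
\[
\inf\Big\{\int(1+|\xi|/L)^\gamma\,d|\mu|(\xi)\ :\ h(z)=\int e^{iz\xi}\,d\mu(\xi)\ \text{ for all } z\in\Omega\Big\},
\]
where $\mu$ ranges over complex measures. We denote the resulting space by $\cA$ when $\gamma=0$, by $\cA^\gamma$ when $L=1$, and by $\cA_L$ when $\gamma=2$. Each is a Banach algebra, closed under conjugation, whose norm is submultiplicative and dominates the supremum norm.

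By the Hahn--Banach and Riesz theorems, the norm of a continuous $h$ is the supremum of $|\int h\phi\,dz|$ over all $\phi\in C_c^\infty(-1,\infty)$ with $|\int e^{iz\xi}\phi\,dz|\le(1+|\xi|/L)^\gamma$. Therefore Minkowski's integral inequality holds in these spaces for integrals taken pointwise in $z$.

Let $\cB$ consist of the $h\in\cA$ with $\kappa h\in C^1(\Omega)$ and
\[
\|h\|_\cB:=\|h\|_\cA+\|(\kappa h)'\|_\cA<\infty .
\]
Minkowski's inequality holds in $\cB$ as well. Directly from the definitions,
\begin{equation}\label{compare}
\|h\|_{\cA^\gamma}\le L^\gamma\|h\|_{\cA_L},\qquad \|h\|_\cB\le\|h\|_\cA+L\|\kappa h\|_{\cA_L}.
\end{equation}
By Cauchy--Schwarz, the restriction to $\Omega$ of a function in $\C+H^3(\R)$ belongs to $\cA^2$, so it is bounded in $\cA_L$ uniformly in $L$. This applies to $\kappa$ and to $\lambda+m-z$. In particular $\kappa'\in\cA$ and $\cA^2\subset\cB$. The identity
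\[
(\kappa h_1h_2)'=(\kappa h_1)'h_2+h_1(\kappa h_2)'-\kappa'h_1h_2,
\]
which holds for $z\neq0$ and extends by continuity, gives $\|h_1h_2\|_\cB\les\|h_1\|_\cB\|h_2\|_\cB$. Finally, since
\[
\frac{e^{izx}-1}\kappa=e^{izx}-1+i(\lambda+m-z)\int_0^xe^{iz\xi}\,d\xi,
\]
we have, uniformly for $L\ge\la x\ra$,
\begin{equation}\label{exp}
\|e^{izx}\|_{\cA_L}\les1,\qquad
\Big\|\frac{e^{izx}-1}\kappa\Big\|_{\cA_L}+\Big\|\frac{e^{izx}-1}\kappa\Big\|_{\cB}\les\la x\ra .
\end{equation}

\begin{lemma}\label{lem:osc}
For all $t\in\R$,
\[
|E_t[h]|\les\la t\ra^{-\sigma}\|h\|_\cA,\qquad
|E_t[\kappa h]|\les\la t\ra^{-1}\|h\|_\cB,\qquad
|E_t[\kappa^2h]|\les\la t\ra^{-1-\sigma}\|h\|_\cB .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:free} and Fubini's theorem. For the others we may assume $|t|\ge1$. Put $w_1=w\lambda/(\lambda+m)$, so that $e^{-it\lambda}w\kappa=\frac itw_1\partial_ze^{-it\lambda}$. Then
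\[
E_t[\kappa^2h]=\frac1{it}\int_0^\infty e^{-it\lambda}\big[w_1'\kappa\,h+w_1(\kappa h)'\big]\,dz,
\]
with no boundary term since $\kappa(0)=0$. The first bound now implies the third.

For the second, let $\epsilon=|t|^{-1/2}$. The interval $[0,\epsilon]$ contributes $O(\epsilon^2\|h\|_\cA)$. On $[\epsilon,\infty)$, integration by parts gives a boundary term $O(|t|^{-1}\|h\|_\cA)$ and the integral
\[
\frac1{it}\int_\epsilon^\infty e^{-it\lambda}\Big[\Big(w_1'-\frac{w_1\kappa'}\kappa\Big)h+\frac{w_1}\kappa(\kappa h)'\Big]dz .
\]
The two coefficients are integrable on $[1,\infty)$. On $[\epsilon,1]$ their supremum and variation are $O(\epsilon^{-1})$. Write $h$ and $(\kappa h)'$ as superpositions of exponentials. Van der Corput's lemma then bounds the integral over $[\epsilon,1]$ by $|t|^{-1/2}\epsilon^{-1}\|h\|_\cB=\|h\|_\cB$.
\end{proof}

\begin{lemma}\label{lem:asymp}
Let $s=\frac32$, and suppose that $w$ extends to a smooth even function. For $t\ge1$ put $d_t=w(0)\sqrt{\pi m/(2t)}\,e^{-i(mt+\frac\pi4)}$.
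\begin{enumerate}[i)]
\item If $h\in\cA$, then $E_t[h]=d_th(0)+o(t^{-\frac12})$ as $t\to\infty$.
\item If $0\le\tau\le1$ and $h\in\cA^{2\tau}$ is even and supported in $[-\frac12,\frac12]$, then $|E_t[h]-d_th(0)|\les t^{-\frac12-\tau}\|h\|_{\cA^{2\tau}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an even $\eta\in C_c^\infty(-1,1)$ with $\eta=1$ on $[-\frac12,\frac12]$. By evenness and stationary phase, $E_t[\eta]=d_t+O(t^{-3/2})$. Let $\mu$ represent $h$, so that $\int d\mu=h(0)$.

For fixed $\xi$ we have $(e^{iz\xi}-\eta)/\kappa\in\cB$, so $E_t[e^{iz\xi}]=d_t+O_\xi(t^{-1})$ by Lemma~\ref{lem:osc}. Lemma~\ref{lem:free} and dominated convergence give i).

In ii) we have $h=\eta\int\cos(z\xi)\,d\mu(\xi)$. Since $1-\cos z\xi=\frac12\kappa^2|(e^{iz\xi}-1)/\kappa|^2$, Lemma~\ref{lem:osc} and \eqref{exp} give
\[
|E_t[\eta\,(1-\cos z\xi)]|\les\min(t^{-\frac12},t^{-\frac32}\la\xi\ra^2)\le t^{-\frac12-\tau}\la\xi\ra^{2\tau}.
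\]
Integrate this against $|\mu|$.
\end{proof}

Let $\cW$ be the Wiener algebra on $\R$, consisting of constants plus Fourier transforms of $L^1$ functions. Wiener's lemma states that an element of $\cW$ with no zero on $\R\cup\{\infty\}$ is invertible in $\cW$. The same holds with $L^{1,\gamma}$ in place of $L^1$, see \cite{GRS}.

\begin{lemma}\label{lem:wiener}
Suppose that $h\in\cA$, $\inf_\Omega|h|>0$, and $h$ agrees on $[1,\infty)$ with an element of $\cW$. Then $1/h\in\cA$. If also $h\in\cB$, then $1/h\in\cB$. If also $h\in\cA^\gamma$, then $\chi/h\in\cA^\gamma$ for all $\chi\in C_c^\infty(-1,1)$.
\end{lemma}

\begin{proof}
The Fourier transform of a finite measure, multiplied by a function in $C_c^\infty$, lies in $\cW$. Hence a partition of unity extends $h$ to some $\tilde h\in\cW$. The value of $\tilde h$ at infinity is nonzero, so its zeros form a compact subset of $(-\infty,-1)$. Choose $0\le\eta\in C_c^\infty(-\infty,-1)$ positive on this set. Then $|\tilde h|^2+\eta$ is invertible in $\cW$, and $1/h=\bar h/(|\tilde h|^2+\eta)$ on $\Omega$.

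The second claim follows from $(\kappa/h)'=2\kappa'/h-(\kappa h)'/h^2$. For the third, take $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on the support of $\chi$. Then $\chi/h=\chi\bar h/(\zeta|h|^2+1-\zeta)$, and the weighted Wiener lemma applies to the denominator.
\end{proof}

\section{The spectral measure and threshold obstructions}\label{sec:spec}

We first bring $H$ to real form. There are real functions $p,q,r,V_\alpha$ with
\[
V=\tfrac12(p+r)I+\tfrac12(p-r)\beta+q\,i\alpha\beta+V_\alpha\,\alpha .
\]
Conjugation by the unitary matrix $2^{-1/2}e^{i\int_0^xV_\alpha}\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$ preserves all the norms in our theorems. Keeping the names $H$ and $V$, it gives
\begin{equation}\label{real}
H=J\partial_x+mZ+V,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
V=\begin{pmatrix}p&q\\q&r\end{pmatrix}.
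\end{equation}
We use this form from now on. Hypothesis \eqref{hyp} implies
\[
\nu(x):=\la x\ra\big(|p(x)|+|r(x)|\big)+|q(x)|\in L^1 .
\]
Exchanging the two components turns $-H$ into the operator \eqref{real} with $(p,q,r)$ replaced by $(-r,-q,-p)$. It therefore suffices to prove Theorems~\ref{thm:main} and \ref{thm:res} for the positive part of the spectrum.

The equation $H\psi=\lambda\psi$ reads
\begin{equation}\label{ode}
\psi'=(A(z)+JV)\psi,\qquad A(z)=\begin{pmatrix}0&\lambda+m\\m-\lambda&0\end{pmatrix},\qquad
JV=\begin{pmatrix}-q&-r\\p&q\end{pmatrix}.
\end{equation}
The free fundamental matrix and plane waves are
\[
\Phi(x)=e^{xA(z)}=\begin{pmatrix}\cos zx&\kappa^{-1}\sin zx\\-\kappa\sin zx&\cos zx\end{pmatrix},\qquad
f_\pm^0(x)=e^{\pm izx}\begin{pmatrix}1\\ \pm i\kappa\end{pmatrix},
\]
where $\kappa^{-1}\sin zx=2mx$ at $z=0$. The Wronskian $[f,g]=f_1g_2-f_2g_1$ of two solutions of \eqref{ode} is constant.

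These formulas also make sense for complex $\lambda\neq\pm m$, with $z^2=\lambda^2-m^2$ and $\im z\ge0$. For $V\in L^1$ the Jost solutions are defined by
\begin{equation}\label{jost}
f_\pm(x,z)=f_\pm^0(x)-\int_x^{\pm\infty}\Phi(x-y)JV(y)f_\pm(y,z)\,dy .
\end{equation}
The kernel of the corresponding Volterra equation for $e^{\mp izx}f_\pm$ is $O(|V(y)|)$, locally uniformly in $z\ne0$. So the iteration converges, $f_\pm$ is analytic in $\lambda$ off the spectrum of $D_m$, and it is continuous up to real $z\neq0$. Put $W=[f_+,f_-]$. For nonreal $\lambda$, the resolvent $(H-\lambda)^{-1}$ has kernel
\begin{equation}\label{green}
W^{-1}f_+(x)f_-(y)^T\quad(x>y),\qquad W^{-1}f_-(x)f_+(y)^T\quad(x<y).
\end{equation}
For real $z\ne0$ and $\lambda>m$ we have $f_\pm(x,-z)=\overline{f_\pm(x,z)}$, and we define
\[
e_\pm(x,z)=-\frac{2i\kappa}{W}f_\pm(x,z),\qquad \rho(x,y,z)=\sum_\pm e_\pm(x,z)e_\pm(y,z)^* .
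\]
The next lemma is the Dirac version of a standard computation, see \cite{Sch,EKMT}.

\begin{lemma}\label{lem:stone}
Let $V\in L^1$. Then $|W|\ge2|\kappa|$ for real $z\ne0$, and $\rho$ is real and even in $z$. Moreover, $P_{ac}(H)$ is the spectral projection onto $\{|\lambda|>m\}$, and the spectral measure on $(m,\infty)$ has kernel $\frac{\lambda+m}{4\pi\lambda}\rho(x,y,z)\,dz$, $z>0$.
\end{lemma}

\begin{proof}
Letting $x\to\pm\infty$ gives $[f_\pm,\bar f_\pm]=\mp2i\kappa$. Put $c=[f_-,\bar f_+]$. The identity $[f,g]h+[g,h]f+[h,f]g=0$ yields
\[
\overline Wf_-=2i\kappa\bar f_+-c\bar f_-,\qquad W\bar f_+=-cf_+-2i\kappa f_- .
\]
The Wronskian of the second equation with $\bar f_-$ is $|W|^2=|c|^2+4\kappa^2$. The two equations also give
\[
\frac1{2\pi i}\bigg(\frac{f_+(x)f_-(y)^T}W-\frac{\bar f_+(x)\bar f_-(y)^T}{\overline W}\bigg)
=\frac\kappa{\pi|W|^2}\sum_\pm f_\pm(x)f_\pm(y)^*=\frac{\rho(x,y,z)}{4\pi\kappa}.
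\]
Thus $\rho$ is real. Hence it is even in $z$, and $\rho(x,y,z)^T=\rho(y,x,z)$.

The kernel \eqref{green} extends continuously to $(m,\infty)$ from both sides, so the spectrum there is purely absolutely continuous. Stone's formula and $d\lambda=z\lambda^{-1}dz$ give the stated density. The same argument applies to $(-\infty,-m)$. In $(-m,m)$ the spectrum consists of zeros of the analytic function $W$, so it is countable.
\end{proof}

We turn to $z=0$, where \eqref{ode} becomes
\begin{equation}\label{ode0}
\psi_1'=-q\psi_1+(2m-r)\psi_2,\qquad \psi_2'=p\psi_1+q\psi_2 .
\end{equation}

\begin{lemma}\label{lem:thr}
Let $\nu\in L^1$. There are real solutions $u^\pm$ of \eqref{ode0} that tend to $(1,0)^T$ at $\pm\infty$, and every solution $\psi$ satisfies $[u^\pm,\psi]=\lim_{x\to\pm\infty}\psi_2(x)$. The threshold $m$ is resonant if and only if $[u^+,u^-]=0$. In that case the bounded solutions are the multiples of a real solution $u$ with
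\[
u(\pm\infty)=(\ell_\pm,0)^T,\quad \ell_\pm\ne0,\quad \ell_+^2+\ell_-^2=2,\qquad |u_2(x)|\les\la x\ra^{-1},\qquad u'\in L^1 .
\]
\end{lemma}

\begin{proof}
We work on $x\ge0$; the other half line is symmetric. Let $Q(x)=\int_x^\infty q$. The Volterra equation
\[
k(x)=1+\int_x^\infty\Big(\int_x^y(2m-r)e^{-2Q}\Big)p(y)e^{2Q(y)}k(y)\,dy
\]
has kernel $O(\la y\ra|p(y)|)$, so it has a bounded solution that tends to $1$. Then
\[
u_1^+=e^Qk,\qquad u_2^+=-e^{-Q}\int_x^\infty pe^{2Q}k
\]
solves \eqref{ode0}. Since $|u_2^+(x)|\les\int_x^\infty|p|$, we have $xu_2^+(x)\to0$, and both $u_2^+$ and $(u^+)'$ are integrable on $[0,\infty)$.

For any solution $\psi$, variation of constants shows that $n=\la x\ra^{-1}|\psi_1|+|\psi_2|$ obeys $n(x)\les n(0)+\int_0^x\nu n$. By Gronwall's inequality $n$ is bounded. Hence $\psi_2'$ is integrable and $u_2^+\psi_1\to0$, which gives $[u^+,\psi]=\psi_2(\infty)$.

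If $\psi$ is bounded on $\R$, then $\psi_1'-2m\psi_2\in L^1$, which forces $\psi_2(\pm\infty)=0$. So $\psi$ is a multiple of both $u^+$ and $u^-$. Conversely, if $u^+$ and $u^-$ are proportional, then they are bounded on $\R$. The remaining claims follow.
\end{proof}

Set $f_\pm(x,0)=u^\pm(x)$ and $W(0)=[u^+,u^-]$. For every real $z$ and every solution $\psi$ of \eqref{ode},
\begin{equation}\label{wr}
[f_\pm,\psi]=\psi_2(0)\mp i\kappa\psi_1(0)+\int_0^{\pm\infty}e^{\pm izy}\big(p\psi_1+q\psi_2\pm i\kappa(q\psi_1+r\psi_2)\big)\,dy .
\end{equation}
Indeed, the integrand is the derivative of $[f_\pm^0,\psi]$, and $[f_\pm^0,\psi]\to[f_\pm,\psi]$ at $\pm\infty$. For $z\ne0$ this limit holds because $\psi$ is bounded and $f_\pm-f_\pm^0\to0$. For $z=0$ it is part of Lemma~\ref{lem:thr}.

\section{Expansions of the generalized eigenfunctions}\label{sec:exp}

In this section $\nu\in L^1$ and $z\in\Omega$. All algebra norms are taken in $z$, and we often write $g(x)$ for $g(x,\cdot)$. For a $\C^2$-valued function $g$ of $z$, put
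\[
N_{x,L}(g)=\la x\ra^{-1}\|g_1\|_{\cA_L}+\|\kappa g_1\|_{\cA_L}+\|g_2\|_{\cA_L}.
\]
We call a continuous function $g(x,z)$ \emph{admissible} if $N_{x,L}(g(x))$ is bounded uniformly for $x\in\R$ and $L\ge\la x\ra$. By \eqref{compare}, an admissible function satisfies
\begin{equation}\label{adm}
\|\kappa g(x)\|_{\cA_L}\les1\quad(L\ge\la x\ra),\qquad\qquad \|g(x)\|_\cB\les\la x\ra .
\end{equation}
Letting the scale $L$ grow with $x$ is what produces a bound on a $z$ derivative without any extra decay of $V$.

\begin{lemma}\label{lem:volt}
If $g^0$ is admissible, then so is the solution of
\begin{equation}\label{volt}
g(x)=g^0(x)+\int_0^x\Phi(x-y)JV(y)g(y)\,dy .
\end{equation}
In particular, any solution of \eqref{ode} whose value at $x=0$ is independent of $z$ is admissible.
\end{lemma}

\begin{proof}
Let $y$ lie between $0$ and $x$, let $L\ge\la x\ra$, and put $d=x-y$. For any $\C^2$-valued function $h$ of $z$,
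\[
\Phi(d)h=\Big(\cos(zd)\,h_1+\frac{\sin zd}\kappa\,h_2,\ -\sin(zd)\,\kappa h_1+\cos(zd)\,h_2\Big)^T .
\]
Since $|d|,|y|\le|x|$, the bounds \eqref{exp} give $N_{x,L}(\Phi(d)h)\le CN_{y,L}(h)$. From $JVh=(-qh_1-rh_2,\ ph_1+qh_2)^T$ we get $N_{y,L}(JV(y)h)\le C\nu(y)N_{y,L}(h)$. Here $C$ depends only on $m$.

Consequently the $n$th term in the Neumann series of \eqref{volt} has $N_{x,L}$ norm at most a constant times $(C^2\|\nu\|_{1})^n/n!$, and the series sums to an admissible function. For the last claim take $g^0(x)=\Phi(x)\psi(0)$, which is admissible by the first estimate with $y=0$.
\end{proof}

Fix real solutions $\varphi(x,z)$, $\theta(x,z)$ of \eqref{ode} with $[\varphi,\theta]=1$ and with values at $x=0$ independent of $z$. If $m$ is resonant, we choose $\varphi(0,z)=u(0)$, where $u$ is as in Lemma~\ref{lem:thr}.

\begin{lemma}\label{lem:phi}
If $m$ is resonant, then $\varphi(x,z)=u(x)+\kappa g(x,z)$ with $g$ admissible.
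\end{lemma}

\begin{proof}
We have $A(z)-A(0)=A(z)\Lambda$ with $\Lambda=\diag(1,\kappa^2)$. Thus $\varphi-u$ solves \eqref{volt} with inhomogeneous term
\[
\int_0^x\Phi(x-y)A(z)\Lambda u(y)\,dy=(\Phi(x)-I)\Lambda u(0)+\int_0^x(\Phi(x-y)-I)\Lambda u'(y)\,dy .
\]
Here we integrated by parts, using $\Phi(x-y)A(z)=-\partial_y(\Phi(x-y)-I)$. Now $(\Phi(d)-I)\Lambda=\kappa\Psi(d)$, where
\[
\Psi(d)=\begin{pmatrix}\kappa^{-1}(\cos zd-1)&\sin zd\\-\sin zd&\kappa(\cos zd-1)\end{pmatrix}.
\]
By \eqref{exp}, the columns of $\Psi(d)$ have bounded $N_{x,L}$ norm for $|d|\le|x|$ and $L\ge\la x\ra$. Since $u'\in L^1$, the function $g^0(x)=\Psi(x)u(0)+\int_0^x\Psi(x-y)u'(y)\,dy$ is admissible. The corresponding solution $g$ of \eqref{volt} is admissible by Lemma~\ref{lem:volt}, and $\varphi-u=\kappa g$ by uniqueness.
\end{proof}

Put $a_\pm=[f_\pm,\theta]$ and $b_\pm=[f_\pm,\varphi]$. Then
\begin{equation}\label{ab}
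f_\pm=a_\pm\varphi-b_\pm\theta,\qquad W=b_+a_--a_+b_- .
\end{equation}

\begin{lemma}\label{lem:ab}
The functions $a_\pm$ and $b_\pm$ belong to $\cA$. They belong to $\cB$ if $V\in L^{1,1}$, and to $\cA^\gamma$ if $V\in L^{1,1+\gamma}$, $0\le\gamma\le2$. If $m$ is resonant, the same statements hold for $\tilde b_\pm=b_\pm/\kappa$. Finally, $W$ and $W/\kappa$ agree on $[1,\infty)$ with elements of $\cW$.
\end{lemma}

\begin{proof}
Let $\psi$ be any admissible function, and let $h_y(z)$ be the integrand in \eqref{wr}. With $L=\la y\ra$,
\begin{equation}\label{hy}
\|h_y\|_{\cA_L}\les\nu(y),\qquad \|\kappa h_y\|_{\cA_L}\les|V(y)| .
\end{equation}
By \eqref{compare}, it follows that
\[
\|h_y\|_\cA\les\nu(y),\qquad \|h_y\|_\cB\les\la y\ra|V(y)|,\qquad \|h_y\|_{\cA^\gamma}\les\la y\ra^{1+\gamma}|V(y)| .
\]
Taking $\psi=\theta,\varphi$ and integrating in $y$ proves the claims about $a_\pm$ and $b_\pm$.

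In the resonant case, insert $\varphi=u+\kappa g$ into \eqref{wr}, and subtract the identity
\[
0=[u^\pm,u]=u_2(0)+\int_0^{\pm\infty}(pu_1+qu_2)\,dy.
\]
With $h_y$ now denoting the integrand associated with $g$, we obtain
\[
\tilde b_\pm=\mp iu_1(0)+\int_0^{\pm\infty}\Big(\frac{e^{\pm izy}-1}\kappa(pu_1+qu_2)\pm ie^{\pm izy}(qu_1+ru_2)+h_y\Big)dy .
\]
Since $|u_1|\les1$ and $|u_2|\les\la y\ra^{-1}$, this integrand again satisfies \eqref{hy}, by \eqref{exp}. This proves the claims about $\tilde b_\pm$.

On $[1,\infty)$, both $\kappa$ and $1/\kappa$ agree with elements of $\cW$. Iterate \eqref{jost} at $x=0$ and expand the sines and cosines into exponentials. For $n\geq1$, each entry of the $n$th term is a sum of at most $C^n$ expressions
\[
\kappa^j\int_{\R^n}F(\mathbf y)e^{iz\,\mathbf k\cdot\mathbf y}\,d\mathbf y,\qquad
|j|\le n+1,\quad \mathbf k\in\mathbb Z^n,\quad \|F\|_{L^1(\R^n)}\le\frac{\|V\|_1^n}{n!}.
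\]
The integral is a constant if $\mathbf k=0$, and the Fourier transform of an $L^1(\R)$ function otherwise. In either case its norm in $\cW$ is at most $\|F\|_1$. So the series converges in $\cW$, and the entries of $f_\pm(0,z)$ agree on $[1,\infty)$ with elements of $\cW$. The same is then true of $W$ and $W/\kappa$.
\end{proof}

We can now prove the decomposition announced in the introduction. When $m$ is regular we put $u=0$ and $c_\pm=0$.

\begin{prop}\label{prop:e}
We have $e_\pm(x,z)=c_\pm(z)u(x)+\kappa g_\pm(x,z)$, with the following properties.
\begin{enumerate}[i)]
\item $c_\pm\in\cA$ and $\|\kappa g_\pm(x)\|_\cA\les1$.
\item If $V\in L^{1,1}$, then $c_\pm\in\cB$ and $\|g_\pm(x)\|_\cB\les\la x\ra$.
\item Suppose that $m$ is resonant. Then $|c_+(0)|^2+|c_-(0)|^2=2$. If $V\in L^{1,1+\gamma}$, $0\le\gamma\le2$, and $\chi\in C_c^\infty(-1,1)$ is real, then $\|\chi^2\rho(x,y)\|_{\cA^\gamma}\les(\la x\ra+\la y\ra)^\gamma$.
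\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $m$ is regular. Then $W$ is continuous, $W(0)\ne0$ and $|W|\ge2|\kappa|$, so $\inf_\Omega|W|>0$. By Lemmas~\ref{lem:ab} and \ref{lem:wiener}, $1/W$ belongs to $\cA$, and to $\cB$ if $V\in L^{1,1}$. Take
\[
g_\pm=-2iW^{-1}(a_\pm\varphi-b_\pm\theta).
\]
Then i) and ii) follow from \eqref{adm}.

Suppose that $m$ is resonant. Then $\widetilde W=W/\kappa=\tilde b_+a_--a_+\tilde b_-$ belongs to $\cA$, and $|\widetilde W|\ge2$ on $\Omega$ by continuity. So Lemma~\ref{lem:wiener} applies to $\widetilde W$. With $T=-2i/\widetilde W$, Lemma~\ref{lem:phi} and \eqref{ab} give
\begin{equation}\label{eres}
e_\pm=Ta_\pm\,u+Ta_\pm\,\kappa g-T\tilde b_\pm\,\kappa\theta .
\end{equation}
Take $c_\pm=Ta_\pm$ and $g_\pm=T(a_\pm g-\tilde b_\pm\theta)$. Again i) and ii) follow from \eqref{adm}.

For iii), note that $u^\pm=u/\ell_\pm$, so $a_\pm(0)=1/\ell_\pm$. The identity $[f_\pm,\bar f_\pm]=\mp2i\kappa$ says that $\im(\tilde b_\pm\bar a_\pm)=\mp1$. Also $\tilde b_\pm(-z)=-\overline{\tilde b_\pm(z)}$, so $\tilde b_\pm(0)$ is purely imaginary. Hence
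\[
\tilde b_\pm(0)=\mp i\ell_\pm,\qquad \widetilde W(0)=-\frac{2i}{\ell_+\ell_-},\qquad c_\pm(0)=\ell_\mp ,
\]
which proves the first assertion.

Finally, let $L=\la x\ra+\la y\ra$. By \eqref{eres} and \eqref{adm}, each entry of $\chi^2\rho(x,y)$ is a finite sum of products of two factors. The first is a product of two of the functions $\chi Ta_\pm$, $\chi T\tilde b_\pm$ and their conjugates, so it is a fixed element of $\cA^\gamma$. The second has bounded norm in $\cA_L$. Now apply \eqref{compare}.
\end{proof}

\section{Dispersive bounds}\label{sec:disp}

Proposition~\ref{prop:e}~i) gives
\begin{equation}\label{rhoA}
\sup_{x,y}\|\rho(x,y)\|_\cA<\infty .
\end{equation}
In particular $\rho$ is bounded. By Lemma~\ref{lem:stone}, for $s>1$ the positive energy part of $U_s(t)$ has the kernel
\[
K_t(x,y)=E_t[\rho(x,y)],\qquad\text{with}\quad w(z)=\frac{\lambda+m}{4\pi\lambda}\la\lambda\ra^{-s}.
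\]
As noted in Section~\ref{sec:spec}, it suffices to estimate $K_t$. Since $\rho$ is real, $K_{-t}=\overline{K_t}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:osc} and \eqref{rhoA} give $|K_t(x,y)|\les\la t\ra^{-\sigma}$, which is i). If $V\in L^{1,1}$ and $m$ is regular, then
\[
\rho(x,y)=\kappa^2\sum_\pm g_\pm(x)g_\pm(y)^*,\qquad \|g_\pm(x)g_\pm(y)^*\|_\cB\les\la x\ra\la y\ra .
\]
Hence $|K_t(x,y)|\les\la t\ra^{-1-\sigma}\la x\ra\la y\ra$ by Lemma~\ref{lem:osc}. A geometric mean of the two bounds gives ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $s=\frac32$ and $t\ge1$. If $m$ is regular, then by the last proof $K_t$ is an acceptable error in both statements. So assume that $m$ is resonant.

i) Put $\rho_0=|c_+|^2+|c_-|^2$ and $h(x)=\sum_\pm\bar c_\pm g_\pm(x)$. Then
\[
\rho(x,y)=\rho_0\,u(x)u(y)^T+\kappa h(x)u(y)^T+u(x)\,\kappa h(y)^*+\kappa^2\sum_\pm g_\pm(x)g_\pm(y)^* .
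\]
Define a scalar, a column vector and a row vector by
\[
\Gamma_t=E_t[\rho_0],\qquad X_t(x)=E_t[\kappa h(x)],\qquad Y_t(y)=E_t[\kappa h(y)^*].
\]
Proposition~\ref{prop:e} and Lemma~\ref{lem:osc} give
\begin{gather*}
K_t(x,y)=\Gamma_tu(x)u(y)^T+X_t(x)u(y)^T+u(x)Y_t(y)+O\big(t^{-\frac32}\la x\ra\la y\ra\big),\\
|X_t(x)|+|Y_t(x)|\les\min\big(t^{-\frac12},t^{-1}\la x\ra\big).
\end{gather*}
Since $\rho_0(0)=2$, Lemma~\ref{lem:asymp}~i) provides $t_0\geq1$ such that $|\Gamma_t|\approx t^{-\frac12}$ for $t\ge t_0$. For these $t$ we complete the square and define the rank one kernel
\[
F_t^+(x,y)=\Gamma_t^{-1}\big(\Gamma_tu(x)+X_t(x)\big)\big(\Gamma_tu(y)^T+Y_t(y)\big).
\]
It is $O(t^{-\frac12})$ uniformly in $x$ and $y$, and
\[
K_t(x,y)-F_t^+(x,y)=-\Gamma_t^{-1}X_t(x)Y_t(y)+O\big(t^{-\frac32}\la x\ra\la y\ra\big)=O\big(t^{-\frac32}\la x\ra\la y\ra\big).
\]
The difference is also $O(t^{-\frac12})$, which gives the whole range of $\tau$. For $1\le t<t_0$ take $F_t^+=0$. The operator $F_t$ is the sum of $F_t^+$ and its counterpart at $-m$.

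ii) Let $\chi\in C_c^\infty(-\frac12,\frac12)$ be real, even, and equal to $1$ near $0$. By Proposition~\ref{prop:e}, $\rho(x,y,0)=2u(x)u(y)^T$. Lemma~\ref{lem:asymp}~ii) and Proposition~\ref{prop:e}~iii), with $\gamma=2\tau$, give
\[
E_t[\chi^2\rho(x,y)]=2d_t\,u(x)u(y)^T+O\big(t^{-\frac12-\tau}(\la x\ra+\la y\ra)^{2\tau}\big).
\]
Since $w(0)=\la m\ra^{-3/2}/(2\pi)$, the first term is the stated one. For the rest, $(1-\chi^2)/\kappa^2\in\cA^2\subset\cB$ and $\|\rho(x,y)\|_\cB\les\la x\ra\la y\ra$. So Lemma~\ref{lem:osc} and \eqref{rhoA} give
\[
|E_t[(1-\chi^2)\rho(x,y)]|\les\min\big(t^{-\frac12},t^{-\frac32}\la x\ra\la y\ra\big)\le t^{-\frac12-\tau}(\la x\ra+\la y\ra)^{2\tau}.
\]
On the negative branch $t$ is replaced by $-t$, which conjugates the phase.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The proof of Theorem~\ref{thm:main}~i) applies to complex $s$ with real part $\frac32$. By Lemma~\ref{lem:free}, the constant grows at most linearly in $|\im s|$. For imaginary $s$, $U_s(t)$ is a contraction on $L^2$. Stein's interpolation theorem gives the first bound. Since $U_{3\tau/4}(t)U_{3\tau/4}(t')^*=U_{3\tau/2}(t-t')$, the second follows for $\tau>0$ from the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality. It is trivial for $\tau=0$.
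\end{proof}

\section{Optimality}\label{sec:sharp}

We continue to use the form \eqref{real}, and write $H_0=J\partial_x+mZ$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} i)]
We first reduce to $V=0$. Let $H_a$ be the operator with potential $V(\cdot+a)$, $a>0$. Let $M_a$ solve $M_a'=JV(\cdot+a)M_a$ with $M_a(0)=I$. Since $V\in L^1$, $M_a\to I$ locally uniformly as $a\to\infty$. For $\phi\in C_c^\infty$, the function $M_a\phi$ lies in the domain of $H_a$, and in $L^2$
\[
M_a\phi\to\phi,\qquad H_aM_a\phi=JM_a\phi'+mZM_a\phi\to H_0\phi .
\]
As $C_c^\infty$ is a core for $H_0$, it follows that $H_a\to H_0$ in the strong resolvent sense.

The bounded function $F(\lambda)=e^{-it\lambda}\la\lambda\ra^{-s}\mathbf 1_{|\lambda|>m}$ is continuous except at $\pm m$, which are not eigenvalues of $H_0$. Hence $F(H_a)\to F(H_0)$ strongly, see \cite[Section VIII.7]{RS}. Each $F(H_a)$ is a translate of $U_s(t)$, so
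\[
\|U_s(t)\|_{L^1\to L^\infty}\ge\|F(H_0)\|_{L^1\to L^\infty}.
\]

Fix a nonzero $\eta\in C_c^\infty(1,2)$. For $N\ge1$ let $f(x)=\int\eta(z/N)e^{izx}(1,i\kappa)^T\,dz$ and $g=F(H_0)f$. Then $\|f\|_1\les1$. Since $|1-\lambda'|\les N^{-2}$ for $z\approx N$, Plancherel's theorem gives
\[
\|g\|_2\approx N^{\frac12-s},\qquad \|(x-t)g\|_2\les\big(N^{-1}+|t|N^{-2}\big)\|g\|_2 .
\]
So half of the mass of $|g|^2$ lies in an interval of length $O(N^{-1}+|t|N^{-2})$, and
\[
\|g\|_\infty\gtrsim N^{\frac12-s}\big(N^{-1}+|t|N^{-2}\big)^{-\frac12}.
\]
Take $N=1$ and $N=|t|$.
\end{proof}

The counterexamples have a threshold solution that is unbounded, but is very small on a sequence of long intervals.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} ii)]
\emph{The potentials.} Let $\zeta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $h_n=(-1)^nn$ and
\[
v(x)=\exp\sum_{n\ge1}(h_n-h_{n-1})\,\zeta\Big(\frac1{n^2}\log\frac{|x|}{R_n}\Big),
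\]
where $R_1\ge1$ and $R_{n+1}\ge2e^{n^2}R_n$. Then $v$ is smooth and positive, $v=1$ on $[-1,1]$, and $v=e^{h_n}$ for $e^{n^2}R_n\le|x|\le R_{n+1}$. For $R_n\le|x|\le e^{n^2}R_n$ we have $|v^{(j)}/v|\les n^{-1}|x|^{-j}$, $j=1,2$. We choose the $R_n$ inductively so large that
\begin{equation}\label{Rn}
\omega(x)\le n^{-3}\ \text{ for } |x|\ge R_n,\qquad\quad \int_{|x|\le R_{n+1}}(v+|v'|)\,dx\le3e^{h_n}R_{n+1}.
\end{equation}
Then $\int\omega\la x\ra^{j-1}|v^{(j)}/v|\,dx\les\sum n^{-2}<\infty$ for $j=1,2$. Define
\begin{align*}
V_1:&\qquad p=\frac{v''}{2mv},\quad q=0,\quad r\in C_c^\infty(-1,1),\ r\le0,\ r\not\equiv0;\\
V_2:&\qquad p=r=0,\quad q=-\frac{v'}v .
\end{align*}
In the original coordinates, with $V_\alpha=0$, these potentials have the stated decay and commutation properties. Note that $\limsup_{x\to\infty}v=\infty$, $\liminf_{x\to\infty}v=0$, and $\int_1^\infty v^{-2}=\infty$.

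\emph{The spectrum for $V_1$.} For $\lambda=m$ and $x\ge1$, every solution has $\psi_1=v\,(c_1+c_2\int_1^xv^{-2})$. This is unbounded unless $c_1=c_2=0$, so $m$ is regular.

Let $-m\le\lambda<m$ and $k=v'/(2mv)$. Using $k'=p-2mk^2$ and $rk=0$, we find that real solutions satisfy the Picone type identity
\[
(\psi_1\psi_2-k\psi_1^2)'=(\lambda+m-r)(\psi_2-k\psi_1)^2+(m-\lambda)(1+k^2)\psi_1^2 .
\]
Suppose that $\psi$ is bounded and $\psi_1\to0$ at $\pm\infty$. Integrating, we see that $\psi_1\equiv0$ and that $\psi_2=0$ where $r\ne0$. Thus $\psi=0$. This excludes eigenfunctions, which belong to $H^1$. It also excludes bounded solutions at $\lambda=-m$. Indeed, for these $\psi_1$ is constant on each component of $\{|x|\ge1\}$, and the constants vanish because $\psi_2'=(2m+p)\psi_1$. So $-m$ is regular. Since $V_1\in L^1$, Lemma~\ref{lem:stone} and its proof now show that the spectrum is purely absolutely continuous.

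\emph{The spectrum for $V_2$.} A bounded solution at $\lambda=m$ has $\psi_2=c/v$, hence $\psi_2=0$. Then $\psi_1=c'v$, hence $\psi_1=0$. At $\lambda=-m$ the same argument applies in the opposite order. So both thresholds are regular, and neither is an eigenvalue. With $B=\partial_x+q$ we have
\[
H^2=m^2+\diag(B^*B,BB^*).
\]
The diagonal entries are the nonnegative Schr\"odinger operators with the integrable potentials $q^2\mp q'$. Their spectrum in $(0,\infty)$ is purely absolutely continuous, see \cite{Weid}. Hence the spectrum of $H$ is purely absolutely continuous.

\emph{Failure of the bounds.} The remaining argument is the same for both potentials. Take $\eta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For odd $n$ put $R=R_{n+1}$, $\epsilon=e^{-n}$, $\eta_R=\eta(\cdot/R)$, and
\[
f=\Big(\eta_Rv,\ \frac1{2m}(\partial_x+q)(\eta_Rv)\Big)^T .
\]
In both cases $rf_2=0$ and $q^2-q'+2mp=v''/v$. Since $v=\epsilon$ for $R/2\le|x|\le R$, we obtain
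\[
g:=(H-m)f=-\frac\epsilon{2m}\,(\eta_R'',0)^T .
\]
Together with \eqref{Rn}, this gives
\[
\|f\|_{L^{1,\tau}}\les\epsilon R^{1+\tau},\qquad \|g\|_{L^{1,\tau}}\les\epsilon R^{\tau-1},\qquad \|g\|_2\les\epsilon .
\]
Let $\phi=\mathbf 1_{[0,1]}(1,0)^T$, so that $\la f,\phi\ra=1$. The function $\la\lambda\ra^{-s}$ is Lipschitz, so the spectral theorem gives $\|\la H\ra^{-s}f-\la m\ra^{-s}f\|_2\les\|g\|_2\les\epsilon$. Since $P_{ac}(H)=I$, we also have
\[
\la H\ra^{-s}f=e^{imR^2}U_s(R^2)f+i\int_0^{R^2}e^{imt}U_s(t)g\,dt .
\]

Suppose that $\|U_s(t)\|_{L^{1,\tau}\to L^{\infty,-\tau}}\les t^{-\frac12-\tau}$ for all $t\ge t_0$, where $t_0\ge1$. Pair the last identity with $\phi$, and use the $L^2$ bound for $t\le t_0$. For large odd $n$ this yields
\[
\la m\ra^{-s}\les\epsilon+\epsilon R^{-\tau}+t_0\epsilon+\epsilon R^{\tau-1}\int_1^{R^2}t^{-\frac12-\tau}\,dt\les\epsilon=e^{-n},
\]
because the integral is $O(R^{1-\tau})$ for $0\le\tau\le1$. The constants do not depend on $n$, so this is a contradiction.
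\end{proof}

\end{document}
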